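\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Existence for the Wave Equation with Fractional Noise:
an approach through intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Balan and Tudor on
the linear wave equation driven by a spatially homogeneous Gaussian
noise which is fractional in time, with index $H>1/2$. We recover the
necessary and sufficient condition for existence, the moment bounds
and the $L^2(\Omega)$-continuity, in every dimension. The proof writes
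the fractional norm of a function as a weighted sum of the squares of
its integrals over intervals. It needs no Fourier or Laplace transform
in time, no fractional calculus and no asymptotics of oscillatory
integrals.
\end{abstract}

\section{Introduction}

In the theory of s.p.d.e.'s which goes back to \cite{walsh86}, one asks
that the solution be a square-integrable random variable at each point
of space-time. For the linear wave equation, this depends on the
roughness of the noise. When the noise is white in time and has spectral
measure $\mu$ in space, the criterion is
$\int_{\bR^d}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ (see \cite{dalang99}).

Suppose now that the noise behaves in time like a fractional Brownian
motion (fBm) of index $H\in(1/2,1)$. Formally,
$$E[\dot W(t,x)\dot W(s,y)]=\alpha_H|t-s|^{2H-2}f(x-y),
\qquad \alpha_H=H(2H-1),$$
where $f$ is the Fourier transform of $\mu$. Balan and Tudor
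\cite{BT10} proved that the criterion becomes
\begin{equation}
\label{wave-cond}
\int_{\bR^d}\left(\frac{1}{1+|\xi|^2}\right)^{H+1/2}\mu(d\xi)<\infty,
\end{equation}
and that the solution is then $L^2(\Omega)$-continuous. The heart of the
matter is the growth, as $L\to\infty$, of
\begin{equation}
\label{def-S}
S(L)=\alpha_H\int_0^L\int_0^L \sin r\,\sin s\,|r-s|^{2H-2}\,dr\,ds.
\end{equation}
Taking absolute values gives the order $L^{2H}$, while the true order is
$L$. The cancellation has to be measured from both sides.

Several ways of doing so are known. In \cite{BT10}, the Fourier
transform of $1_{[0,L]}\sin$ is computed, and Plancherel's identity is
applied. Necessity then comes from a backward induction on the moments
of $\mu$, and the stochastic integral is constructed by a separate
argument with fractional integrals. Balan \cite{balan-levy,balan-harm}
obtained two-sided pointwise bounds in the spectral domain, for more
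general operators and noises. Chen, Deya, Song and Tindel \cite{CDST}
showed that (\ref{wave-cond}) also governs the equation with
multiplicative noise when $d\leq 3$. Their short proof of necessity
isolates a non-negative term in the spectral representation, and their
upper bounds use the Laplace transform in time. In the time domain,
(\ref{def-S}) can be reduced to one-dimensional oscillatory integrals
(see \cite{CT,LHW}), which Liu, Hu and Wang \cite{LHW} analyze through
the asymptotics of a hypergeometric function. For related criteria for
time-fractional equations, see \cite{CLX,AAMM}.

The purpose of this note is to prove the theorem of \cite{BT10} without
these tools. We use the identity
\begin{equation}
\label{identity}
\alpha_H\int_{\bR}\int_{\bR}\phi(r)\overline{\phi(s)}|r-s|^{2H-2}dr\,ds
=\int\left|\int_I\phi(s)ds\right|^2\nu(dI),
\end{equation}
where $\nu$ is an explicit translation-invariant measure on the set of
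bounded intervals. Applied to $S(L)$, it gives the upper bound because
the integral of $\sin$ over any interval is at most $2$ in absolute
value. It gives the lower bound because each arch of $\sin$ contributes
the same positive amount, and no contribution is negative. The same
identity turns the norm of the noise into an ordinary $L^2$-norm, so the
construction of the integral and the continuity follow by dominated
convergence.

Identity (\ref{identity}) is not new. It expresses $|r|^{2H-2}$ as a
mixture of triangular kernels, as in P\'olya's criterion \cite{polya49}.
This is the one-dimensional version of the Fefferman--de la Llave
decomposition (see \cite{HS02}), and it underlies the representation of
the fBm in the infinite source Poisson model (see \cite{KT08}). The
smoothing in space and the use of dominated convergence follow
\cite{dalang99} and \cite{BT10}. Our contribution is the application of
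(\ref{identity}) to this problem, which we have not found in the
literature. Apart from standard analysis, the only fact that we quote is
the description of the fundamental solution at the start of Section 3.

Section 2 introduces the noise, proves (\ref{identity}) and constructs
the integral. Section 3 contains the theorem and its proof. Appendix A
verifies a standard Parseval formula.

\section{The Basics}

We write $\cF h(\xi)=\int_{\bR^d}e^{-i\xi\cdot x}h(x)dx$. Let $\mu$ be a
non-negative tempered measure on $\bR^d$; in particular, $\mu$ is finite
on bounded sets. Its Fourier transform is assumed to be a locally
integrable function $f\geq 0$:
\begin{equation}
\label{def-f}
\int_{\bR^d}f(x)h(x)dx=\int_{\bR^d}\cF h(\xi)\mu(d\xi),
\qquad h\in\cS(\bR^d).
\end{equation}
We fix a non-negative $\rho\in C_0^\infty(\bR^d)$ with integral $1$, and
set $\rho_n(x)=n^d\rho(nx)$. Then $|\cF\rho_n|\leq 1$ and
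$\cF\rho_n\to 1$ pointwise.

The noise is that of \cite{BT10}, with $H\in(1/2,1)$. Let $\cE$ be the
real linear span of the functions $1_{[0,t]\times A}$, where $t\geq0$
and $A\subset\bR^d$ is a bounded Borel set. Let $\cH\cP$ be the Hilbert
space obtained by completing $\cE$ for
\begin{equation}
\label{norm-HP}
\|\varphi\|_{\cH\cP}^2=\alpha_H\int_{\bR_+^2}\int_{\bR^{2d}}
\varphi(r,x)\varphi(s,y)f(x-y)|r-s|^{2H-2}dx\,dy\,dr\,ds.
\end{equation}
The noise is a linear map $\varphi\mapsto W(\varphi)$ from $\cH\cP$ to a
space of centered Gaussian variables, with
$E|W(\varphi)|^2=\|\varphi\|_{\cH\cP}^2$.

For a bounded Borel function $\phi:\bR\to\bC$ with compact support, we
denote the left side of (\ref{identity}) by $\|\phi\|_{\cH}^2$. Since
$\alpha_H\int_0^T\int_0^T|r-s|^{2H-2}dr\,ds=T^{2H}$, we have
\begin{equation}
\label{trivial}
\|\phi\|_{\cH}^2\leq T^{2H}\sup|\phi|^2
\quad\mbox{if $\phi$ vanishes outside $[0,T]$.}
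\end{equation}
On the set of intervals $I=(a,a+\ell)$, with $a\in\bR$ and $\ell>0$, we
define the measure
$$\nu(dI)=\kappa_H\,\ell^{2H-4}\,da\,d\ell,
\qquad \kappa_H=\alpha_H(2-2H)(3-2H).$$

\begin{lemma}
\label{lem-intervals}
For $r\neq s$,
\begin{equation}
\label{cover}
\int 1_I(r)1_I(s)\,\nu(dI)=\alpha_H|r-s|^{2H-2}.
\end{equation}
Consequently, (\ref{identity}) holds for every bounded Borel function
$\phi:\bR\to\bC$ with compact support.
\end{lemma}

\noindent {\bf Proof:} Put $z=|r-s|$. For fixed $\ell$, the set of $a$
such that $r,s\in(a,a+\ell)$ has length $(\ell-z)_+$, and
$$\int_z^\infty(\ell-z)\ell^{2H-4}d\ell=\frac{z^{2H-2}}{(2-2H)(3-2H)}.$$
This is (\ref{cover}). Multiply it by $\phi(r)\overline{\phi(s)}$ and
integrate. Fubini's theorem applies, since $|r-s|^{2H-2}$ is locally
integrable, and it gives (\ref{identity}). $\Box$

\vspace{3mm}

The integrands that we need are distributions in space. We call
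{\em kernel} a family $\varphi=\{\varphi(s,\cdot);s\geq0\}$ of real
distributions on $\bR^d$, supported in a common compact set and equal to
$0$ for large $s$, such that
$\widehat\varphi(s,\xi):=\cF\varphi(s,\cdot)(\xi)$ is a bounded Borel
function of $(s,\xi)$. Kernels are extended by $0$ to $s<0$. They form a
vector space which contains $\cE$. For a kernel $\varphi$, let
\begin{equation}
\label{norm-0}
\|\varphi\|_0^2:=\int_{\bR^d}\|\widehat\varphi(\cdot,\xi)\|_{\cH}^2\,\mu(d\xi)
=\int_{\bR^d}\int\left|\int_I\widehat\varphi(s,\xi)ds\right|^2
\nu(dI)\mu(d\xi)\in[0,\infty].
\end{equation}
The second expression shows that $\|\cdot\|_0$ satisfies the triangle
inequality.

\begin{lemma}
\label{lem-bounded}
Let $K$ be compact, and let $\varphi$ be a real bounded Borel function
which vanishes outside $[0,T]\times K$. Then $\|\varphi\|_0^2$ equals
the right side of (\ref{norm-HP}). In particular,
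$\|\varphi\|_0\leq C_{T,K}\sup|\varphi|$, and
$\|\cdot\|_0=\|\cdot\|_{\cH\cP}$ on $\cE$.
\end{lemma}

\noindent {\bf Proof:} Apply Parseval's formula (Lemma \ref{lem-parseval})
to $h_I(x)=\int_I\varphi(s,x)ds$:
$$\|\varphi\|_0^2=\int\nu(dI)\int_{\bR^d}|\cF h_I|^2d\mu
=\int\nu(dI)\int_{\bR^{2d}}h_I(x)h_I(y)f(x-y)dx\,dy.$$
Now integrate first in $I$, using (\ref{cover}). This is legitimate,
because the integral in (\ref{norm-HP}) converges absolutely and is at
most $T^{2H}\sup|\varphi|^2\int_K\int_Kf(x-y)dx\,dy$. $\Box$

\vspace{3mm}

As in the proof of Theorem 2.1 of \cite{BT10}, a kernel $\varphi$
{\em belongs to $\cH\cP$} when there exist $l_n\in\cE$ with
$\|\varphi-l_n\|_0\to0$. The sequence $(l_n)$ is then Cauchy in
$\cH\cP$, and $\varphi$ is identified with its limit, which does not
depend on the choice of $(l_n)$. This identification is linear, and
$E|W(\varphi)|^2=\|\varphi\|_0^2$.

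\begin{theorem}
\label{th-HP}
Let $\varphi$ be a kernel such that $\widehat\varphi$ is continuous on
$\bR_+\times\bR^d$. Then $\varphi\in\cH\cP$ if and only if
$\|\varphi\|_0<\infty$.
\end{theorem}

\noindent {\bf Proof:} The condition is necessary by the triangle
inequality. For the converse, let
$$\varphi_n(s,y)=(\varphi(s,\cdot)*\rho_n)(y)
=\frac{1}{(2\pi)^d}\int_{\bR^d}e^{i\xi\cdot y}\,
\widehat\varphi(s,\xi)\,\cF\rho_n(\xi)\,d\xi.$$
The first expression shows that $\varphi_n$ is real with compact
support. The second shows that it is continuous on $\bR_+\times\bR^d$.
Hence $\varphi_n$ is a uniform limit of step functions in $\cE$ which
vanish outside a fixed compact set. By Lemma \ref{lem-bounded}, there is
$l_n\in\cE$ with $\|\varphi_n-l_n\|_0\leq 1/n$. If
$\|\varphi\|_0<\infty$, dominated convergence gives
$$\|\varphi-\varphi_n\|_0^2=\int_{\bR^d}|1-\cF\rho_n(\xi)|^2\,
\|\widehat\varphi(\cdot,\xi)\|_{\cH}^2\,\mu(d\xi)\to0,$$
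and so $\|\varphi-l_n\|_0\to0$. $\Box$

\begin{remark}
{\rm The smoothed kernels $\varphi_n$ belong to $\cH\cP$ in all cases.
If $\|\varphi\|_0=\infty$, then
$E|W(\varphi_n)|^2=\|\varphi_n\|_0^2\to\infty$ by Fatou's lemma. Thus,
defining $W(\varphi)$ as the $L^2(\Omega)$-limit of $W(\varphi_n)$ leads
to the same criterion and the same integral.}
\end{remark}

\section{The wave equation}

The equation under study is
\begin{equation}
\label{wave}
\frac{\partial^2u}{\partial t^2}=\Delta u+\dot W
\quad\mbox{on } (0,\infty)\times\bR^d,\qquad
u(0,\cdot)=\frac{\partial u}{\partial t}(0,\cdot)=0.
\end{equation}
For every $d\geq1$ and $t\geq0$, its fundamental solution $G(t,\cdot)$
is a real distribution supported in the ball $\{|x|\leq t\}$, and
$\cF G(t,\cdot)(\xi)=\sin(t|\xi|)/|\xi|$, with the value $t$ at $\xi=0$
(see \cite{treves75}). Therefore $g_{tx}(s,\cdot):=G((t-s)_+,x-\cdot)$
is a kernel, and
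\begin{equation}
\label{g-hat}
\widehat g_{tx}(s,\xi)=e^{-i\xi\cdot x}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|},
\qquad s\geq0,
\end{equation}
is continuous on $\bR_+\times\bR^d$ and bounded by $t$ in modulus. We
say that the solution of (\ref{wave}) {\em exists} if $g_{tx}\in\cH\cP$
for all $t\geq0$ and $x\in\bR^d$. It is then given by
$$u(t,x)=W(g_{tx})=\int_0^t\int_{\bR^d}G(t-s,x-y)W(ds,dy).$$

We can now state Theorem 3.1 of \cite{BT10}.

\begin{theorem}
\label{wave-th}
Let $d\geq1$ and $H\in(1/2,1)$. Condition (\ref{wave-cond}) is necessary
and sufficient for the solution of (\ref{wave}) to exist. When it holds,
\begin{equation}
\label{moments}
\sup_{t\in[0,T]}\sup_{x\in\bR^d}E|u(t,x)|^p<\infty
\quad\mbox{for all } p\geq2,\ T>0,
\end{equation}
and $u:\bR_+\times\bR^d\to L^2(\Omega)$ is continuous.
\end{theorem}

\begin{example}
{\rm The Riesz kernel of order $\alpha\in(0,d)$ corresponds to
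$\mu(d\xi)=|\xi|^{-\alpha}d\xi$. As noted in \cite{BT10}, the criterion
then reads $\alpha>d-2H-1$.}
\end{example}

\noindent {\bf Proof of Theorem \ref{wave-th}:} Let
$$N_t(\xi)=\|\widehat g_{tx}(\cdot,\xi)\|_{\cH}^2,\qquad
w(\xi)=(1+|\xi|^2)^{-H-1/2}.$$
By (\ref{g-hat}), $N_t$ does not depend on $x$. By Theorem \ref{th-HP},
$g_{tx}\in\cH\cP$ if and only if $\int N_t\,d\mu<\infty$.

Suppose that this integral is finite for some $t>0$. By Proposition
\ref{prop-bounds}.b) below, $w$ is $\mu$-integrable on
$\{|\xi|\geq\pi/t\}$. The complementary ball has finite measure, so
(\ref{wave-cond}) holds.

Conversely, suppose that (\ref{wave-cond}) holds. By Proposition
\ref{prop-bounds}.a), the solution exists and
$E|u(t,x)|^2\leq C_T\int w\,d\mu$ for all $t\leq T$ and $x\in\bR^d$.
Since $u(t,x)$ is a centered Gaussian variable, (\ref{moments}) follows.
Continuity is Proposition \ref{prop-cont}. $\Box$

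\vspace{3mm}

Both directions rest on the following estimate for
$S(L)=\|1_{[0,L]}\sin\|_{\cH}^2$.

\begin{lemma}
\label{lem-sin}
There are constants $c_1,c_2>0$, depending only on $H$, such that
$$c_1\lfloor L/\pi\rfloor\leq S(L)\leq c_2(1+L)
\quad\mbox{for all } L\geq0.$$
\end{lemma}

\noindent {\bf Proof:} By (\ref{identity}),
$$S(L)=\int\left(\int_{I\cap[0,L]}\sin s\,ds\right)^2\nu(dI).$$
For $I=(a,a+\ell)$, the inner integral is at most $\ell\wedge2$ in
absolute value, and it vanishes unless $-\ell<a<L$. Hence
$$S(L)\leq\kappa_H\int_0^\infty(L+\ell)(\ell\wedge2)^2\,\ell^{2H-4}d\ell
\leq c_2(1+L).$$
The integral converges at $0$ because $H>1/2$, and at $\infty$ because
$H<1$.

For the lower bound, keep only the intervals $I$ which lie inside one of
the disjoint arches $(k\pi,(k+1)\pi)$, $0\leq k<\lfloor L/\pi\rfloor$.
Since $\nu$ is translation invariant and $\sin(s+\pi)=-\sin s$, each
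arch contributes
$$c_1:=\int_{\{I\subset(0,\pi)\}}\left(\int_I\sin s\,ds\right)^2\nu(dI)>0.
\quad\Box$$

\begin{proposition}
\label{prop-bounds}
a) For every $T>0$ there is a constant $C_T$ such that
$N_t(\xi)\leq C_T\,w(\xi)$ for all $t\in[0,T]$ and $\xi\in\bR^d$.

b) If $t|\xi|\geq\pi$, then $N_t(\xi)\geq\frac{c_1t}{2\pi}\,w(\xi)$.
\end{proposition}

\noindent {\bf Proof:} For $\xi\neq0$, the substitution
$s\mapsto(t-s)|\xi|$ in both time variables gives
$$N_t(\xi)=|\xi|^{-2H-2}S(t|\xi|).$$

a) If $|\xi|\geq1$, Lemma \ref{lem-sin} yields
$N_t(\xi)\leq c_2(1+T)|\xi|^{-2H-1}$. If $|\xi|\leq1$, then
$N_t(\xi)\leq T^{2H+2}$ by (\ref{trivial}). So we may take
$C_T=2^{H+1/2}\max\{c_2(1+T),T^{2H+2}\}$.

b) Since $\lfloor y\rfloor\geq y/2$ for $y\geq1$, Lemma \ref{lem-sin}
yields $N_t(\xi)\geq\frac{c_1t}{2\pi}|\xi|^{-2H-1}$, and
$|\xi|^{-2H-1}\geq w(\xi)$. $\Box$

\vspace{3mm}

It remains to prove continuity. Time and space can be handled together.

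\begin{proposition}
\label{prop-cont}
Under (\ref{wave-cond}), the map $u:[0,T]\times\bR^d\to L^2(\Omega)$ is
uniformly continuous for every $T>0$.
\end{proposition}

\noindent {\bf Proof:} Let $t,t'\in[0,T]$, $|t-t'|\leq\delta$ and
$|x-x'|\leq\delta$. By (\ref{g-hat}), the difference
$\widehat g_{tx}(s,\xi)-\widehat g_{t'x'}(s,\xi)$ is at most
$\delta(1+T|\xi|)$ in modulus, and it vanishes for $s>T$. We bound its
$\cH$-norm in two ways: by (\ref{trivial}), and by the triangle
inequality with Proposition \ref{prop-bounds}.a). This gives
$$E|u(t,x)-u(t',x')|^2\leq\int_{\bR^d}
\min\left\{\delta^2T^{2H}(1+T|\xi|)^2,\ 4C_T\,w(\xi)\right\}\mu(d\xi).$$
The right side tends to $0$ with $\delta$, by dominated convergence.
$\Box$

\appendix

\section{Parseval's formula for bounded functions}

The following fact is standard. We include the argument for
completeness.

\begin{lemma}
\label{lem-parseval}
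If $h:\bR^d\to\bR$ is a bounded Borel function with compact support,
then
$$\int_{\bR^d}|\cF h(\xi)|^2\mu(d\xi)
=\int_{\bR^d}\int_{\bR^d}h(x)h(y)f(x-y)dx\,dy.$$
\end{lemma}

\noindent {\bf Proof:} Let $h_n=h*\rho_n$. The formula holds for $h_n$,
by (\ref{def-f}) applied to the convolution of $h_n$ with
$h_n(-\,\cdot)$. The functions $h_n$ are uniformly bounded, vanish
outside a common compact set, and tend to $h$ almost everywhere. So the
right sides converge, by dominated convergence. The left sides converge
by Fatou's lemma, since $|\cF h_n|\leq|\cF h|$ and $\cF h_n\to\cF h$
pointwise. $\Box$

\end{document}
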